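\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\nil}{\mathfrak{nil}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\shape}{\operatorname{shape}}
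\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[The exotic moment map]{The exotic moment map: existence in general and calculation for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse and Nishiyama attached two Steinberg maps to a double flag variety of finite type for a symmetric pair $(G,K)$. The second one, the exotic moment map, was defined only under a nilpotency hypothesis. We prove their conjecture that this hypothesis always holds. More precisely, the number of orbits is finite if and only if every conormal vector is $K$-unstable, and this is decided by finitely many inequalities on roots.

The two maps were known for Grassmannians in type AIII. We compute them on all orbits for Lagrangian Grassmannians in types CI, CII, DI and DIII, with an arbitrary parabolic subgroup of $K$, by a single formula which extends Greene's theorem on unions of chains. In type CI the formula reduces to the Robinson--Schensted algorithm, which proves the conjectured compatibility with type AIII. We also find the components of the exotic nilpotent variety for all Grassmannians in type AIII and in type CI.
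\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{s:setting}
Let $G$ be a connected reductive group over $\C$, let $\theta$ be an involution of $G$, and let $K$ be the identity component of $G^\theta$. We write $\fg=\fk\oplus\fs$ for the Cartan decomposition and $x=x^\theta+x^{-\theta}$ for the corresponding decomposition of $x\in\fg$. Parabolic subgroups $P\subset G$ and $Q\subset K$ give a \emph{double flag variety}
\[\X=K/Q\times G/P,\]
whose points we regard as pairs $z=(\fq',\fp')$ of parabolic subalgebras. It is \emph{of finite type} if it has finitely many $K$-orbits.

Fix a nondegenerate bilinear form on $\fg$, invariant under $G$ and $\theta$. The conormal space at $z$ to the orbit $Kz$ is then
\[\D_z=\{x\in\nil(\fp') : x^\theta\in\nil(\fq')\},\]
where $x$ stands for the covector $(-x^\theta,x)$. The \emph{conormal variety} $\Y=\{(z,x):x\in\D_z\}$ is the null fiber of the moment map $\mu:T^*\X\to\fk^*$.

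The nilpotent cones $\N_\fk\subset\fk$ and $\N_\fs\subset\fs$ have finitely many $K$-orbits. Let $\Xi_\fk(Kz)$ be the orbit of $x^\theta$ for generic $x\in\D_z$. If
\begin{equation}\label{e:nil}
x^{-\theta}\in\N_\fs\quad\text{for all }(z,x)\in\Y,
\end{equation}
define $\Xi_\fs(Kz)$ in the same way from $x^{-\theta}$. For $\X$ of finite type, these are the \emph{symmetrized} and \emph{exotic moment maps}
\[\Xi_\fk:\X/K\to\N_\fk/K,\qquad \Xi_\fs:\X/K\to\N_\fs/K\]
of Fresse and Nishiyama \cite{FN1}. When $K=G=\GL_n$ and $P,Q$ are Borel subgroups, $\Xi_\fk$ sends a permutation to its Robinson--Schensted shape \cite{St}.

\subsection{}
In \cite{FN1}, condition \eqref{e:nil} is a hypothesis added to the finiteness of $\X/K$. It was known in special cases, for instance when $\nil(\fp')$ is abelian, and it is conjectured in \cite{FN4} to hold whenever $\X$ is of finite type. Our first theorem proves this. A superscript $S$ denotes the fixed points of $S$.

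\begin{theorem}\label{t:A}
For any $(G,K,P,Q)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\X$ is of finite type.
\item[(b)] For every $(z,x)\in\Y$, the closure of $K\cdot x$ in $\fg$ contains $0$.
\item[(c)] For every torus $S\subset K$ and every $(\fq',\fp')\in\X^S$,
\[\dim\nil(\fq')^S+\dim\nil(\fp')^S\le\dim\fk^S-\dim S.\]
\end{itemize}
They imply \eqref{e:nil}. Hence the exotic moment map exists for every double flag variety of finite type.
\end{theorem}

Condition (c) amounts to finitely many inequalities on roots (Remark \ref{r:finite}). Condition \eqref{e:nil} alone does not imply finiteness (Remark \ref{r:converse}).

\subsection{}
The main calculation of \cite{FN1} gives $\Xi_\fk$ and $\Xi_\fs$ for $(\GL_{2n},\GL_n\times\GL_n)$, the Siegel parabolic subgroup and a Borel subgroup of $K$, on the orbits indexed by partial permutations. It was extended in \cite{FN3} to all orbits for $(\GL_{p+q},\GL_p\times\GL_q)$ and any Grassmannian.

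We treat together the five families below. In type AIII, $G/P$ is the Grassmannian of $r$-dimensional subspaces. In the other types it is the variety of Lagrangian subspaces. The subgroup $Q$ is arbitrary. The last three columns are explained in Sections \ref{s:pairs} and \ref{s:chains}.
\[
\begin{array}{l|c|c|c|c|c}
\text{type}&G&K&\epsilon&\eta&\text{condition on cycles}\\ \hline
\text{AIII}&\GL_{p+q}&\GL_p\times\GL_q&&&\text{none}\\
\text{CI}&\Sp_{2n}&\GL_n&-1&-1&\text{none}\\
\text{DIII}&\mathrm{O}_{2n}&\GL_n&1&-1&n_0+n_1\text{ even}\\
\text{CII}&\Sp_{2n}&\Sp_p\times\Sp_q&-1&1&n_0\text{ even}\\
\text{DI}&\mathrm{O}_{2n}&\mathrm{O}_p\times\mathrm{O}_q&1&1&n_1\text{ even}
\end{array}
\]
In types DI and DIII we use the full orthogonal groups. The definitions of Section \ref{s:setting} apply to them unchanged.

\begin{theorem}[see Proposition \ref{p:orbits} and Theorem \ref{t:main}]\label{t:B}
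In each of the five types, the $K$-orbits of $\X$ are indexed by finite configurations of points in a plane. A configuration has four distinguished subsets $X^{\pm\pm}$. The Jordan types describing $\Xi_\fk$ and the ranks describing $\Xi_\fs$ are read from four partitions $\lambda(X^{\pm\pm})$, where the $j$-th partial sum of $\lambda(X)$ is the largest number of points of $X$ covered by an admissible family of $j$ disjoint chains.
\end{theorem}

Admissibility is the parity condition in the last column of the table. In type CI there is no condition, and we obtain the compatibility with type AIII conjectured by Fresse and Nishiyama (see \cite{FN2,FN4}).

\begin{corollary}\label{c:CI}
Let $\OO$ be an orbit in type CI and let $\widetilde\OO$ be the orbit in type AIII which contains it. Then $\Xi_\fk(\OO)\subset\Xi_\fk(\widetilde\OO)$ and $\Xi_\fs(\OO)\subset\Xi_\fs(\widetilde\OO)$. Both maps are computed by the Robinson--Schensted algorithm.
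\end{corollary}

The corresponding statement fails in the other three types (Example \ref{x:chain}). Corollary \ref{c:RS} gives a Robinson--Schensted bijection in type CI.

\subsection{The exotic nilpotent variety}
Let $\N_{\X,\fs}$ be the closure of $\{x^{-\theta}:(z,x)\in\Y\}$. In \cite[\S1.4]{FN1} it is shown to have three components in type AIII when $p=q=r\ge2$ and $Q$ is a Borel subgroup. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false.

\begin{theorem}\label{t:C}
Let $Q$ be a Borel subgroup. In type AIII with $p,q\ge1$, $p+q\ge3$ and $0<r<p+q$, the variety $\N_{\X,\fs}$ has exactly $1+[r=p]+[r=q]$ irreducible components. In type CI with $n\ge2$ it has exactly three, and they have the same signed Young diagrams as in type AIII with $p=q=r=n$.
\end{theorem}

The components are listed in Section \ref{s:variety}.

\subsection{}
We now indicate the sources of our arguments. Double flag varieties of finite type were classified in \cite{HNOO} when $P$ or $Q$ is a Borel subgroup, and in \cite{Ho,FN4} in type AIII. Condition (c) is an analogue, for arbitrary groups, of the Tits form criterion of Magyar, Weyman and Zelevinsky \cite{MWZ1}. The proof that (b) implies (a) adapts the isotropy arguments of Laumon \cite{La} and Lusztig \cite{Lu} for nilpotent cones. Passing to the fixed points of a maximal torus of a stabilizer is a standard reduction for Hamiltonian actions; compare \cite{Lo}.

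The orbits were parametrized in \cite{FN1,FN3} in type AIII and in \cite{FN2} in type CI. We use the square root argument of \cite{MWZ2,FN2}, which is applied to further types in \cite{FN4}. In type AIII, Proposition \ref{p:Greene} is Gansner's theorem \cite{Ga}, and Theorem \ref{t:main} is a restatement of the result of \cite{FN3}. Cancellation by reversal of cycles goes back to Tutte \cite{Tu}. Our partitions $\lambda(X)$ include values of the classical Steinberg maps and of the moment maps for $\GL_n/\mathrm{O}_n$ and $\GL_{2n}/\Sp_{2n}$, for which tableau algorithms are due to McGovern \cite{Mc} and Trapa \cite{Tr}. We do not use those algorithms.

Outside the five families we prove that the maps exist but do not compute them. In types CII, DI and DIII our answer is a max formula, and we give no insertion algorithm. In type DI we do not separate the orbits of the identity component of $K$.

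\subsection{Organization of the paper}
Part 1 proves Theorem \ref{t:A}. Part 2 is independent of it. There we fix notation (Section \ref{s:pairs}), parametrize the orbits (Section \ref{s:orbits}), prove the chain formula (Section \ref{s:chains}), compute the two maps (Section \ref{s:maps}) and prove Theorem \ref{t:C} (Section \ref{s:variety}).

\part{The exotic moment map for an arbitrary symmetric pair}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

We use the following facts on a linear representation of a reductive group $K$; see \cite{PV}. Every orbit closure contains a closed orbit. The stabilizer of a point of a closed orbit is reductive. A nonzero closed orbit is separated from $0$ by a homogeneous invariant. Finally, if $0\in\overline{Kx}$, then $\chi(t)x\to0$ as $t\to0$ for some cocharacter $\chi$ of $K$ (Hilbert--Mumford).

The left-hand side of the inequality in (c) equals $\dim(T_z\X)^S$, where $z=(\fq',\fp')$. It is also the dimension at $z$ of the smooth variety $\X^S$.

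\subsection{(a) implies (c)}
Let $Z$ be a component of $\X^S$. Some orbit $\OO$ contains a dense open subset of $Z$. For $z$ in this subset, $T_zZ\subset(T_z\OO)^S$. The surjection $\fk\to T_z\OO$ is $S$-equivariant, so it maps $\fk^S$ onto $(T_z\OO)^S$. It vanishes on $\operatorname{Lie}S$. Hence $\dim Z\le\dim\fk^S-\dim S$.

\subsection{(c) implies (b)}
Since $\X$ is projective, the image of $\Y$ under $\pi_\fg:(z,x)\mapsto x$ is closed in $\fg$. If (b) fails, this image therefore contains a closed orbit $Kx\ne\{0\}$. A homogeneous invariant $f$ of positive degree with $f(x)\neq0$ satisfies $df_x(x)\ne0$ and $df_x([\fk,x])=0$. Thus
\begin{equation}\label{e:euler}
x\notin[\fk,x].
\end{equation}
Let $S$ be a maximal torus of the reductive group $K_x$. The centralizer of $x$ in $\fk^S$ is $\operatorname{Lie}S$. The fiber $\pi_\fg^{-1}(x)$ is a nonempty projective variety, so it contains an $S$-fixed point $y=(z,x)$.

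The space $M=(T_y(T^*\X))^S$ is symplectic, of dimension $2\dim(T_z\X)^S$. Let $N\subset M$ be the span of $\fk^S\cdot y$ and of the tangent vector at $t=1$ to the curve $t\mapsto(z,tx)$. The moment map vanishes on $Ky$ and on this curve, so
\[N\subset\ker d\mu_y=(\fk\cdot y)^\perp.\]
As $N$ is spanned by a subspace of $\fk\cdot y$ and one more vector, it is isotropic. Hence $\dim N\le\dim(T_z\X)^S$.

On the other hand, $d\pi_\fg$ maps $N$ onto $[\fk^S,x]+\C x$. By \eqref{e:euler} this space has dimension $\dim\fk^S-\dim S+1$. This contradicts (c).

\subsection{(b) implies (a)}
Fix a maximal torus $T_K\subset K$. A cocharacter $\chi$ of $T_K$ grades $\fg$ and $\fk$. Let $G_\chi$ and $K_\chi$ be the parabolic subgroups with Lie algebras $\fg_{\ge0}$ and $\fk_{\ge0}$. Only finitely many pairs $(K_\chi,G_\chi)$ occur, and each group $K_\chi\times G_\chi$ has finitely many orbits in $K/Q\times G/P$. Let $\mathcal Z$ be the finite set of all these orbits.

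If $(z,x)\in\Y$ and $x\in\fg_{>0}$, then $x\perp\fg_{\ge0}$ and $x^\theta\perp\fk_{\ge0}$. So $(z,x)$ is conormal to the $(K_\chi\times G_\chi)$-orbit of $z$. By (b) and the Hilbert--Mumford criterion,
\begin{equation}\label{e:cover}
\Y=\bigcup_{Z\in\mathcal Z}K\cdot(\Y\cap T_Z^*\X).
\end{equation}

Suppose that $\X/K$ is infinite. Stratifying $\X$ by orbit dimension, we find a smooth, irreducible, locally closed, $K$-stable subvariety $U$ whose orbits all have the same dimension, smaller than $\dim U$. The part $\Y_U$ of $\Y$ over $U$ is a vector bundle. By \eqref{e:cover}, there are $Z\in\mathcal Z$ and a smooth irreducible subvariety $Z'\subset\Y_U\cap T^*_Z\X$ such that the action map $K\times Z'\to\Y_U$ is dominant.

The Liouville form $\alpha$ of $T^*\X$ is $K$-invariant and restricts to zero on $T_Z^*\X$. It also kills $\fk\cdot y$ for $y\in\Y$, because $\mu(y)=0$. So its pullback to $K\times Z'$ is zero. By generic smoothness, $\alpha$ restricts to zero on $\Y_U$. This says that every covector at $z\in U$ which kills $T_z(Kz)$ kills $T_zU$. Hence $T_zU=T_z(Kz)$, a contradiction.

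\subsection{(b) implies \eqref{e:nil}}
For $(z,x)\in\Y$, choose a cocharacter of $K$ such that $x\in\fg_{>0}$. The subalgebra $\fg_{>0}$ is $\theta$-stable and consists of nilpotent elements, so $x^{-\theta}$ is nilpotent. This completes the proof of Theorem \ref{t:A}.\qed

\begin{remark}\label{r:finite}
Let $T\supset T_K$ be a maximal torus of $G$. In (c) we may assume that $S\subset T_K$. Each component of $\X^S$ then contains one of the finitely many fixed points of $T_K\times T$, and it suffices to test those. We may also replace $S$ by the identity component of the common kernel of the weights of $T_K$ in $\fg$ which are trivial on $S$. This does not change the three spaces in (c) and can only increase $\dim S$. So (c) is a finite list of inequalities between numbers of roots.
\end{remark}

\begin{remark}\label{r:converse}
Take $(G,K)=(\Sp_6,\Sp_4\times\Sp_2)$ and Borel subgroups $P,Q$. Then $\dim\X=14>13=\dim K$, so $\X$ is not of finite type. The pair has rank one, so $\N_\fs$ is the zero set of the Killing form $\kappa$ on $\fs$. For $(z,x)\in\Y$, both $x$ and $x^\theta$ are nilpotent, whence $\kappa(x^{-\theta},x^{-\theta})=\kappa(x,x)-\kappa(x^\theta,x^\theta)=0$. Thus \eqref{e:nil} holds.
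\end{remark}

\part{The symmetrized and exotic moment maps for classical groups}

\section{The five symmetric pairs}\label{s:pairs}

Let $V=V^+\oplus V^-$ with $\dim V^+=p$ and $\dim V^-=q$. We identify the signs $\delta=\pm$ with $\pm1$. Let $\iota$ act by $\delta$ on $V^\delta$, and let $\theta$ be conjugation by $\iota$. In type AIII, $G=\GL(V)$. In the other types, $\dim V=2n$ and $G$ is the isometry group of a nondegenerate bilinear form such that
\[(v,v')=\epsilon\,(v',v),\qquad(\iota v,\iota v')=\eta\,(v,v'),\]
with $\epsilon,\eta$ as in the table. This form pairs $V^\delta$ with $V^{\eta\delta}$. In all cases $K=G^\theta$.

A point of $G/P$ is a subspace $W\subset V$, of dimension $r$ in type AIII and Lagrangian otherwise. The corresponding nilradical is $\{x\in\fg:\operatorname{Im}x\subset W\subset\ker x\}$.

A point of $K/Q$ is an increasing filtration $F=(F_i)_{i\in\Z}$ of $V$, with $F_i=F_i^+\oplus F_i^-$ and $F_i^\delta\subset V^\delta$, having prescribed dimensions $d_i^\delta=\dim F^\delta_i/F^\delta_{i-1}$ with sum $\dim V$. Outside type AIII we require $F_i^\perp=F_{-i-1}$. The corresponding nilradical is $\{a\in\fk:aF_i\subset F_{i-1}\text{ for all }i\}$. Every parabolic subalgebra of $\fk$ arises in this way, since it is defined by a cocharacter of $K$.

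We recall the classification of nilpotent orbits; see \cite{CM,Oh}. A $K$-orbit in $\N_\fk$ is determined by its Jordan types on $V^+$ and $V^-$. A $K$-orbit in $\N_\fs$ is determined by the ranks of $s^k|_{V^\delta}$ for $k\ge1$ and $\delta=\pm$, where $s$ is any of its elements. Its signed Young diagram has $\dim V^\delta-\rk s^k|_{V^\delta}$ signs $\delta$ in the first $k$ columns. In types AIII and CI, an orbit in $\N_\fs$ lies in the closure of another if and only if each of its ranks is at most the corresponding rank of the other \cite{Oh}.

\section{Parametrization of the $K$-orbits in $\X$}\label{s:orbits}

\subsection{Configurations}
A \emph{configuration} is a finite multiset $\Omega$ of points $u=(u_+,u_-)$ of $(\Z\cup\{\pm\infty\})^2$, each having at least one finite coordinate. Repeated points count as distinct elements. We order $\Omega$ by
\[u<z\iff u_+<z_+\ \text{ and }\ u_-<z_-.\]
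Put $\Omega^\delta=\{u:u_\delta\in\Z\}$ and $E=\Omega^+\cap\Omega^-$, and
\[R^\delta=\{u:u_{-\delta}=-\infty\},\qquad C^\delta=\{u:u_{-\delta}=+\infty\}.\]
Then $\Omega^\delta=R^\delta\sqcup E\sqcup C^\delta$. The elements of $R=R^+\cup R^-$ are minimal and those of $C=C^+\cup C^-$ are maximal.

An \emph{$\Omega$-basis} for $(F,W)$ is a pair of bases $(v_u^\delta)_{u\in\Omega^\delta}$ of the spaces $V^\delta$ such that
\begin{equation}\label{e:basis}
F_i^\delta=\langle v_u^\delta:u\in\Omega^\delta,\ u_\delta\le i\rangle,\qquad W=\langle w_u:u\in R\cup E\rangle.
\end{equation}
Here $w_u=v_u^++v_u^-$, and $v_u^\delta=0$ if $u\notin\Omega^\delta$.

Outside type AIII we define the \emph{reflection} $u\mapsto\bar u$ by $\bar u_\delta=-u_{\eta\delta}$. It reverses the order and exchanges $R^\delta$ with $C^{\eta\delta}$.

\begin{proposition}\label{p:orbits}
Every $(F,W)\in\X$ has an $\Omega$-basis for a unique configuration $\Omega$. This gives a bijection $\OO_\Omega\leftrightarrow\Omega$ between $\X/K$ and the configurations such that $\#\{u:u_\delta=i\}=d_i^\delta$ for all $i\in\Z$ and $\delta=\pm$, and such that:
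\begin{itemize}
\item in type AIII, $|R|+|E|=r$;
\item in the other types, $\Omega$ is invariant under the reflection, and if $\epsilon\eta=-1$ every point fixed by the reflection has even multiplicity.
\end{itemize}
\end{proposition}

\subsection{A model}\label{s:model}
Outside type AIII, let $\Omega$ satisfy these conditions. Lift the reflection to an involution $u\mapsto\bar u$ of the elements of $\Omega$, without fixed elements if $\epsilon\eta=-1$. Choose signs $c_u$ with $c_{\bar u}=\epsilon\eta c_u$. On a space with basis $(v_u^\delta)$, put
\begin{equation}\label{e:form}
(v_u^\delta,v_{\bar u}^{\eta\delta})=\delta c_u\qquad(u\in\Omega^\delta),
\end{equation}
and let all other products be zero. This form has the signs $\epsilon$ and $\eta$, so we may identify the space with $V$.

Define $(F,W)$ by \eqref{e:basis}. Then $F_i^\perp=F_{-i-1}$. The only products of basis vectors of $W$ that could be nonzero are $(w_u,w_{\bar u})$ with $u\in E$, and they equal $c_u-c_u=0$. Since $|R|=|C|$, the space $W$ is Lagrangian. So $(F,W)\in\X$.

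\subsection{Proof of Proposition \ref{p:orbits}}
For complete flags, \cite[Theorem 2.2(1)]{FN3} states that there are bases of $V^\pm$, adapted to the flags, in which $W$ is spanned by vectors of the forms $v^+$, $v^-$ and $v^++v^-$, no basis vector being used twice. Refining $F$, we obtain an $\Omega$-basis. The numbers
\[\dim W\cap(F_i^++F_j^-)=\#\{u:u_+\le i,\ u_-\le j\}\qquad(i,j\in\Z)\]
determine $R\cup E$, and the $d_i^\delta$ then determine $C$. This proves uniqueness and settles type AIII. For the other types, the model shows that each configuration in the statement occurs. Three points remain.

\emph{Invariance.} Let $\check v_u^\delta\in V^{\eta\delta}$ be the basis dual to an $\Omega$-basis. It is adapted to $F$, with $\check v_u^\delta$ in degree $-u_\delta$. The space $W=W^\perp$ is spanned by the $\check v_u^+-\check v_u^-$ for $u\in E$ and the $\check v_u^\delta$ for $u\in C^\delta$. After changing the signs of the $\check v_u^-$, we have a basis for the reflected configuration. By uniqueness, $\Omega$ is invariant.

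\emph{Parity.} The form $\beta(w,w')=(w,\iota w')$ on $W$ is $\epsilon\eta$-symmetric, and its radical is $W\cap\iota W=\langle w_u:u\in R\rangle$. So the matrix $(\beta(w_u,w_z))_{u,z\in E}$ is invertible. Since $(w_u,w_z)=0$,
\[\beta(w_u,w_z)=2(v_u^{\eta},v_z^+)=-2(v_u^{-\eta},v_z^-).\]
This vanishes unless $z_+\ge\bar u_+$ and $z_-\ge\bar u_-$. Order the columns lexicographically by the point $z$, and the rows by the point $\bar u$. The matrix becomes block triangular, and by invariance its diagonal blocks are square. Hence they are invertible. The block belonging to a fixed point is $\epsilon\eta$-symmetric, so it has even size if $\epsilon\eta=-1$.

\emph{Injectivity.} If $(F,W)$ and $(F',W')$ have the same configuration, some $g\in\GL(V^+)\times\GL(V^-)$ maps the first to the second. Its adjoint $g^*$ commutes with $\iota$ and maps the second to the first, because both pairs are self-dual. So $h=g^*g$ is self-adjoint, commutes with $\iota$, and fixes $(F,W)$. Let $h^{1/2}$ be a square root of $h$ which is a polynomial in $h$. It has the same three properties. Then $gh^{-1/2}$ lies in $K$ and maps $(F,W)$ to $(F',W')$.\qed

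\section{Admissible families of chains}\label{s:chains}

Fix $\Omega$ as in Proposition \ref{p:orbits}. Outside type AIII, fix also the involution and the signs $c_u$ of Section \ref{s:model}. Let $\D(\Omega)$ be the space of matrices $y=(y_{uz})_{u,z\in\Omega}$ such that $y_{uz}=0$ unless $u<z$, and such that, outside type AIII,
\begin{equation}\label{e:sym}
\text{the matrix }A=(c_u\,y_{u\bar z})_{u,z\in\Omega}\text{ satisfies }{}^tA=-\epsilon A.
\end{equation}
For $X\subset\Omega$, let $y_X$ be the submatrix of $y$ with rows and columns in $X$. We do not assume that $X$ is stable under the involution.

\begin{definition}\label{d:adm}
A \emph{$j$-family} $\Gamma$ in $X$ is a set of $j$ pairwise disjoint nonempty chains of $X$. Let $|\Gamma|$ be the number of elements it covers. Define a partial map $f$ on $X$ as follows. If $u$ is not covered, $f(u)=u$. If $u$ is covered, $f(u)$ is the next element of its chain, and is undefined at the top of the chain.

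Outside type AIII, the \emph{cycles} of $\Gamma$ are the cycles of the partial injection $\pi:u\mapsto\overline{f(u)}$. A cycle with $n_1$ covered and $n_0$ uncovered elements has \emph{sign} $(-\epsilon)^{n_1}(\epsilon\eta)^{n_0}$. We call $\Gamma$ \emph{admissible} if all its cycles have sign $+1$. In type AIII every family is admissible.
\end{definition}

\begin{proposition}\label{p:Greene}
Let $\lambda(X)=(\lambda_1,\lambda_2,\dots)$ be the Jordan type of $y_X$ for generic $y\in\D(\Omega)$. Then, for $1\le j\le|X|$,
\begin{equation}\label{e:Greene}
\lambda_1+\dots+\lambda_j=\max\{|\Gamma|:\Gamma\text{ an admissible $j$-family in }X\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $m=|X|$ and treat the coordinates of $\D(\Omega)$ as indeterminates. By the Smith normal form, the greatest common divisor of the minors of size $m-j$ of $t-y_X$ is $t^{m-\lambda_1-\dots-\lambda_j}$. So $m-\lambda_1-\dots-\lambda_j$ is the least exponent of $t$ occurring in one of these minors.

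Consider the minor with row set $I$ and column set $I'$. Only the bijections $f:I\to I'$ with $f(u)=u$ or $f(u)>u$ for all $u$ can contribute to its expansion. These are exactly the maps $f$ of the $j$-families $\Gamma$ whose top elements form $X\setminus I$ and whose bottom elements form $X\setminus I'$. The term of $\Gamma$ is
\[\pm\,t^{m-|\Gamma|}\prod_{f(u)\ne u}y_{u,f(u)}.\]
In type AIII these monomials are distinct, and \eqref{e:Greene} follows. In the other types it suffices to show that the monomial of $\Gamma$ survives in the minor if and only if $\Gamma$ is admissible.

Put $B_{uz}=c_u(t-y)_{u\bar z}$. Then
\[B_{u\bar u}=c_ut=\epsilon\eta\,B_{\bar uu},\qquad B_{uz}=-A_{uz}=-\epsilon\,B_{zu}\quad(z\ne\bar u).\]
The coordinates of $\D(\Omega)$ are the $A_{uz}$, one for each unordered pair $\{u,z\}$ with $u<\bar z$, where $u=z$ is allowed only if $\epsilon=-1$. Up to sign, our minor is the minor of $B$ with rows $I$ and columns $\overline{I'}$. The family $\Gamma$ corresponds to the bijection $\pi:I\to\overline{I'}$ of Definition \ref{d:adm}, and $\pi(u)=\bar u$ exactly when $u$ is uncovered.

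A cycle of length $2$ has sign $+1$, as its two elements are both covered or both uncovered. A cycle $(u)$ of length $1$ has sign $-1$ exactly when $u$ is covered and $\epsilon=1$, that is, exactly when the entry $B_{uu}$ is zero. In that case $\Gamma$ is not admissible and its term is zero. Assume from now on that there is no such cycle.

Attach to $\pi$ the undirected multigraph with edges $\{u,\pi(u)\}$, $u\in I$. The monomial of $\pi$ determines all edges not of the form $\{u,\bar u\}$. It then determines the remaining edges too, since each vertex $u$ has the prescribed degree $[u\in I]+[u\in\overline{I'}]$ (a loop counts twice).

The components of this multigraph are paths and cycles. A path must be directed away from its end in $I\setminus\overline{I'}$. So the bijections with the same monomial as $\pi$ are those obtained by reversing some cycles of length at least $3$. Reversing a cycle does not change the signature of $\pi$, and it multiplies the product of the entries of $B$ by the sign of the cycle. The coefficient of the monomial is therefore
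\[\pm\prod_{\gamma}\bigl(1+\operatorname{sign}(\gamma)\bigr),\]
where $\gamma$ runs over the cycles of length at least $3$. It is nonzero if and only if $\Gamma$ is admissible.
\end{proof}

\begin{remark}\label{r:RS}
List the points of $X$ by increasing second coordinate, breaking ties by decreasing first coordinate. Write down their first coordinates, and regard equal letters as decreasing from left to right. The chains of $X$ are the increasing subsequences of this word. In types AIII and CI every family is admissible. So by Greene's theorem \cite{Gr}, $\lambda(X)$ is then the Robinson--Schensted shape of the word.
\end{remark}

\section{Calculation of the maps $\Xi_\fk$ and $\Xi_\fs$}\label{s:maps}

\subsection{The conormal space}
Represent $\OO_\Omega$ by a point $(F,W)$ with an $\Omega$-basis. Outside type AIII, take the model of Section \ref{s:model}.

\begin{lemma}\label{l:conormal}
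The conormal space at $(F,W)$ consists of the endomorphisms $x_y$, for $y\in\D(\Omega)$, given by
\[x_y\,v_z^\delta=\delta\sum_{u\in\Omega}y_{uz}\,w_u\qquad(z\in\Omega^\delta).\]
The block of $x_y$ from $V^\delta$ to $V^{\delta'}$ has matrix $\delta\,(y_{uz})_{u\in\Omega^{\delta'},\,z\in\Omega^\delta}$.
\end{lemma}

\begin{proof}
The endomorphisms $x$ with $\operatorname{Im}x\subset W\subset\ker x$ are the $x_y$, where $y$ is any matrix such that $y_{uz}=0$ whenever $u\in C$ or $z\in R$. The description of the blocks follows from the formula.

The diagonal blocks lower the filtration $F$ if and only if $y_{uz}\ne0$ implies $u_\delta<z_\delta$ whenever $u,z\in\Omega^\delta$. Now let $u\notin C$ and $z\notin R$. If one of them is not in $\Omega^\delta$, then $u_\delta<z_\delta$ holds automatically. Conversely, $u<z$ forces $u\notin C$ and $z\notin R$. So the conditions found so far say exactly that $y_{uz}=0$ unless $u<z$.

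Outside type AIII we must also have $x_y\in\fg$, which means that the form $(x_yv,v')$ is $(-\epsilon)$-symmetric. By \eqref{e:form},
\[(x_yv_z^\delta,v_u^{\delta'})=\eta\delta\delta'\,c_{\bar u}\,y_{\bar uz}=\eta\delta\delta'A_{\bar u\bar z}.\]
So this condition is \eqref{e:sym}.
\end{proof}

\subsection{The main formula}
For signs $\delta',\delta$ and a partition $\lambda$, put
\[X^{\delta'\delta}=R^{\delta'}\cup E\cup C^\delta,\qquad\rho_k(\lambda)=\sum_i\max(\lambda_i-k,0).\]
Thus $\rho_k(\lambda)$ is the rank of the $k$-th power of a nilpotent matrix of type $\lambda$.

\begin{theorem}\label{t:main}
In each of the five types, for every $Q$ and every orbit $\OO_\Omega$, the following hold, with $\lambda(X)$ given by \eqref{e:Greene}.
\begin{enumerate}
\item The orbit $\Xi_\fk(\OO_\Omega)$ has Jordan types $\lambda(X^{++})$ on $V^+$ and $\lambda(X^{--})$ on $V^-$.
\item The orbit $\Xi_\fs(\OO_\Omega)$ consists of the elements $s\in\fs$ such that, for all $k\ge1$ and $\delta=\pm$,
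\[\rk s^k|_{V^\delta}=\rho_k\bigl(\lambda(X^{\delta'\delta})\bigr),\qquad\text{where }\delta'=(-1)^k\delta.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y\in\D(\Omega)$ be generic. By Lemma \ref{l:conormal}, $x_y^\theta$ acts on $V^\delta$ by the matrix $\delta\,y_X$ with $X=\Omega^\delta=X^{\delta\delta}$. So (1) follows from Proposition \ref{p:Greene}.

Put $s=x_y^{-\theta}$. Up to a global sign, the $(u,z)$ entry of $s^k:V^\delta\to V^{\delta'}$ is
\[\sum y_{uu_1}y_{u_1u_2}\cdots y_{u_{k-1}z},\]
summed over the chains $u<u_1<\dots<u_{k-1}<z$ whose elements lie alternately in $\Omega^+$ and $\Omega^-$. An intermediate element $u_i$ is neither minimal nor maximal, so it lies in $E=\Omega^+\cap\Omega^-$. The alternation therefore imposes nothing on it. Moreover, the entry vanishes unless $u\in R^{\delta'}\cup E$ and $z\in E\cup C^\delta$.

The same description applies to the entries of $(y_X)^k$ for $X=X^{\delta'\delta}$. The two matrices thus differ only by a sign and by zero rows and columns, and they have the same rank. Now (2) follows from Proposition \ref{p:Greene}.
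\end{proof}

The case treated in \cite[\S\S9--10]{FN1} is type AIII with $p=q=r$, complete flags, and $R^+=C^-=\emptyset$.

\begin{example}\label{x:chain}
Let $\Omega=E$ consist of the points $(i,i)$ for $i=-2,-1,1,2$. It is a chain $a<b<\bar b<\bar a$ and defines an orbit in each type. All four sets $X^{\pm\pm}$ equal $\Omega$.

The full chain has the cycles $(b)$ and $(a\ \bar b)$, with $(n_1,n_0)=(1,0)$ and $(2,0)$. Each chain of three elements has either the cycle $(b)$ or a cycle with $(n_1,n_0)=(2,1)$; the latter is the only cycle of $a<b<\bar a$. The family $\{a<b\},\{\bar b<\bar a\}$ is always admissible. Hence $\lambda(\Omega)$ is $(4)$ in types AIII, CI and CII, $(3,1)$ in type DI, and $(2,2)$ in type DIII.

For $\Omega=\{(-2,-2),(-1,1),(1,-1),(2,2)\}$ we get $(3,1)$ in type AIII. In type CII each chain of three elements has a cycle with $n_0=1$, and we get $(2,2)$.
\end{example}

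\subsection{Type CI}

\begin{proof}[Proof of Corollary \ref{c:CI}]
The orbits $\OO$ and $\widetilde\OO$ have the same configuration. In type CI we have $-\epsilon=\epsilon\eta=1$, so every family is admissible, as in type AIII. By Theorem \ref{t:main}, the Jordan types and the ranks agree in the two types. The last assertion is Remark \ref{r:RS}.
\end{proof}

Let $Q$ be a Borel subgroup in type CI, with $d_i^+=1$ for $1\le i\le n$. A configuration is then given by the decomposition $\{1,\dots,n\}=L\sqcup I\sqcup L'$ into the first coordinates of $R^+$, $E$ and $C^+$, together with the involution $\tau$ of $I$ such that $E=\{(i,-\tau(i)):i\in I\}$. Let $T_0$ be the transpose of the insertion tableau of $\tau$, and put
\[T_1=\col(L)*T_0,\qquad T=T_1*\col(L').\]
Here $\col(L)$ is the column with entries $L$, and $*$ is the product of tableaux \cite[\S1]{Fu}.

\begin{corollary}\label{c:RS}
The orbit $\Xi_\fk(\OO_\Omega)$ in $\mathfrak{gl}(V^+)$ has Jordan type $\shape(T)$. The map $\Omega\mapsto(T,\shape(T_1),\shape(T_0))$ is a bijection from $\X/K$ onto the set of triples $(T,\lambda',\nu)$ such that $T$ is a standard tableau of size $n$, $\nu\subset\lambda'\subset\shape(T)$, and both inclusions add at most one box in each row.
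\end{corollary}

\begin{proof}
The word of $X^{++}$ in Remark \ref{r:RS} is $L$ in decreasing order, then the word of $\tau$ reversed, then $L'$ in decreasing order. Reversing a word with distinct letters transposes its insertion tableau. So the insertion tableau of the whole word is $T$, which proves the first claim.

Involutions of $I$ correspond bijectively to tableaux with set of entries $I$ \cite[\S4.1]{Fu}. Multiplication by a column, on either side, adds at most one box in each row, and it can be undone uniquely once the smaller shape is given \cite[\S\S1.1, A.2]{Fu}. Applying this twice proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{t:C}}\label{s:variety}

The variety $\N_{\X,\fs}$ is the union of the closures of the orbits $\Xi_\fs(\OO_\Omega)$, so we must find the maximal ones among them. We begin with type AIII. Put $m=\min(p,q,r,p+q-r)$ and $(c)_+=\max(c,0)$.

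Every configuration satisfies $|R^+|-|C^-|=r-q$ and $|R^-|-|C^+|=r-p$. Hence there are integers $a,b\ge0$ such that
\begin{align*}
|R^+|&=a+(r-q)_+,& |C^-|&=a+(q-r)_+,\\
|R^-|&=b+(r-p)_+,& |C^+|&=b+(p-r)_+,
\end{align*}
and then $|E|=p-|R^+|-|C^+|=m-a-b$.

For $a+b\le m$, let $\Omega(a,b)$ be the configuration with these cardinalities in which $E$ is a chain and, on each axis, the points of $R^\delta$ come first and those of $C^\delta$ last. In it $R<E<C$ and $R<C$. Any $\Omega$ with the same cardinalities has an order-preserving bijection onto $\Omega(a,b)$ which respects the five subsets. Then $\D(\Omega)\subset\D(\Omega(a,b))$, so all the ranks for $\Omega$ are at most those for $\Omega(a,b)$. It suffices to compare the orbits $\mathfrak O(a,b)=\Xi_\fs(\OO_{\Omega(a,b)})$.

Let $X=R'\cup E\cup C'$ be one of the four subsets of $\Omega(a,b)$. If $E\ne\emptyset$, an optimal family consists of a longest chain, then as many chains of two elements as possible, then singletons. If $E=\emptyset$, no chain has more than two elements. In both cases,
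\begin{align*}
\rho_k(\lambda(X))&=\bigl(|E|+[R'\ne\emptyset]+[C'\ne\emptyset]-k\bigr)_+\qquad(k\ge2),\\
\rho_1(\lambda(X))&=\bigl(|E|+\min(|R'|,|C'|)-[R'=C'=\emptyset]\bigr)_+.
\end{align*}

Replacing $a$ by $a-1$ adds one point to $E$ and removes one from each of $R^+$ and $C^-$. By these formulas, no rank in Theorem \ref{t:main}(2) decreases unless $R^+$ and $C^-$ both become empty. That happens only if $a=1$ and $r=q$. The same holds for $b$, with $p$ in place of $q$.

So every $\mathfrak O(a,b)$ lies in the closure of one with $a\le[r=q]$ and $b\le[r=p]$. If $p=q=r$, then $\mathfrak O(1,1)=\mathfrak O(0,0)$, because in both configurations all four subsets are chains of $m$ elements. The remaining candidates are
\begin{equation}\label{e:components}
\mathfrak O(0,0),\qquad\mathfrak O(1,0)\ \text{ if }r=q,\qquad\mathfrak O(0,1)\ \text{ if }r=p.
\end{equation}

If $r\notin\{p,q\}$ there is only one candidate. Otherwise we compare the pairs $(\rk s|_{V^-},\rk s|_{V^+})$. If exactly one of $p,q$ equals $r$, the two candidates give $(m-1,m)$ and $(m,m-1)$, in some order. If $p=q=r$, then $m\ge2$, and the three candidates give $(m-1,m-1)$, $(m,m-2)$ and $(m-2,m)$. In each case the pairs are incomparable. So the closures of the orbits \eqref{e:components} are exactly the irreducible components of $\N_{\X,\fs}$.

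In type CI we have $p=q=r=n$. Each $\Omega(a,b)$ is invariant under the reflection, so it defines an orbit in type CI. By Corollary \ref{c:CI}, the ranks of every orbit are those computed in type AIII. Since the closure order is again given by the ranks, the same three signed Young diagrams are the maximal ones.\qed

\section*{Index of notation}

\begin{itemize}
\item[\S\ref{s:setting}] $\X$, $\D_z$, $\Y$, $\mu$, $\N_\fk$, $\N_\fs$, $\Xi_\fk$, $\Xi_\fs$
\item[\S\ref{s:pairs}] $V^\pm$, $\iota$, $\epsilon$, $\eta$, $W$, $F$, $d_i^\delta$
\item[\S\ref{s:orbits}] $\Omega$, $\Omega^\delta$, $E$, $R^\delta$, $C^\delta$, $v_u^\delta$, $w_u$, $\bar u$, $c_u$, $\OO_\Omega$
\item[\S\ref{s:chains}] $\D(\Omega)$, $y_X$, $\Gamma$, $n_0$, $n_1$, $\lambda(X)$
\item[\S\ref{s:maps}] $x_y$, $X^{\delta'\delta}$, $\rho_k$
\item[\S\ref{s:variety}] $\Omega(a,b)$, $\mathfrak O(a,b)$
\end{itemize}

\begin{thebibliography}{HNOO}

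\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[FN1]{FN1} L.~Fresse and K.~Nishiyama, \emph{A generalization of Steinberg theory and an exotic moment map}, arXiv:1904.13156.

\bibitem[FN2]{FN2} L.~Fresse and K.~Nishiyama, \emph{Orbit embedding for double flag varieties and Steinberg maps}, arXiv:2009.02698.

\bibitem[FN3]{FN3} L.~Fresse and K.~Nishiyama, \emph{On generalized Steinberg theory for type AIII}, arXiv:2103.08460.

\bibitem[FN4]{FN4} L.~Fresse and K.~Nishiyama, \emph{Overview on the theory of double flag varieties for symmetric pairs}, arXiv:2309.17085.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Ga]{Ga} E.~Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods 2 (1981).

\bibitem[Gr]{Gr} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. 14 (1974).

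\bibitem[HNOO]{HNOO} X.~He, K.~Nishiyama, H.~Ochiai and Y.~Oshima, \emph{On orbits in double flag varieties for symmetric pairs}, Transform. Groups 18 (2013).

\bibitem[Ho]{Ho} H.~Homma, \emph{Double flag varieties and representations of quivers}, arXiv:2103.14509.

\bibitem[La]{La} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem[Lo]{Lo} I.~Losev, \emph{On fibers of algebraic invariant moment maps}, arXiv:math/0703296.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[MWZ1]{MWZ1} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. 141 (1999).

\bibitem[MWZ2]{MWZ2} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Symplectic multiple flag varieties of finite type}, J. Algebra 230 (2000).

\bibitem[Mc]{Mc} W.~McGovern, \emph{On the Spaltenstein--Steinberg map for classical Lie algebras}, Comm. Algebra 27 (1999).

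\bibitem[Oh]{Oh} T.~Ohta, \emph{The closures of nilpotent orbits in the classical symmetric pairs and their singularities}, Tohoku Math. J. 43 (1991).

\bibitem[PV]{PV} V.~Popov and E.~Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[St]{St} R.~Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra 113 (1988).

\bibitem[Tr]{Tr} P.~Trapa, \emph{Generalized Robinson--Schensted algorithms for real groups}, Int. Math. Res. Not. 1999, no.~15.

\bibitem[Tu]{Tu} W.~Tutte, \emph{The factorization of linear graphs}, J. London Math. Soc. 22 (1947).

\end{thebibliography}

\end{document}
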